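\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\Ga}{\mathbb{G}_{\operatorname{a}}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand\labelenumi{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{sit}[theorem]{}

\title{$\A^3$-cylinders in Mukai fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

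\begin{document}
\begin{abstract}
We show that every smooth Mukai fourfold of genus $g\ge 7$ contains a Zariski open subset $Z\times\A^3$, where $Z$ is a curve. Neither the exponent $3$ nor the bound on $g$ can be improved. More generally, every smooth Mukai variety of dimension $n\ge4$ and genus $g\ge7$ contains an $\A^{n-1}$-cylinder.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\CC$. An \emph{$\A^k$-cylinder} in a variety $V$ is a nonempty Zariski open subset isomorphic to $Z\times\A^k$, with $Z$ affine. For a smooth projective $V$ of Picard rank $1$, the existence of an $\A^1$-cylinder is equivalent to the existence of an effective $\Ga$-action on the affine cone over $V$ (\cite{KPZ13}). We determine the largest $k$ such that all Mukai fourfolds of genus at least $7$ contain an $\A^k$-cylinder.

\subsection{Notation}
A \emph{Mukai variety} of dimension $n$ is a smooth Fano variety $V$ with $\Pic V=\ZZ\cdot H$ and $-K_V=(n-2)H$. Its \emph{genus} $g$ is defined by $H^n=2g-2$. If $n\ge4$, then $g\le10$. A \emph{variable} is a polynomial on an affine space which belongs to some system of polynomial coordinates. A \emph{suspension} (cf.\ \cite{AKZ}) is a variety isomorphic to a hypersurface
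\[
\{uv=p(x_1,\dots,x_{n-1})\}\subset\A^{n+1}.
\]
It contains the cylinder $\{u\ne0\}\cong(\A^1\setminus\{0\})\times\A^{n-1}$. The space $\A^n$ itself is a suspension.

\subsection{On the content}
Prokhorov and Zaidenberg found families of Mukai fourfolds with $\A^1$-cylinders, of genera $7$ and $8$ in \cite{PZ16} and of genera $9$ and $10$ in \cite{PZ17}. Later they proved that every Mukai fourfold of genus $10$ contains $\A^4$ (\cite{PZ18}). Further cylinders were constructed in \cite{HHT}. According to Hoff and Truong \cite[Thm.\ 1.2]{HT}, every Mukai fourfold of genus $7$, $8$ or $9$ contains an $\A^2$-cylinder; see also \cite{HaT}. For $n\ge5$ and $g\ge7$, Kuznetsov and Prokhorov obtained $\A^{n-4}$-cylinders (\cite[Prop.\ A.1]{KP}). We obtain $\A^{n-1}$-cylinders for all $n\ge4$ and $g\ge7$, with no generality assumption. The main difficulty lies in genera $7$ and $8$.

The birational maps behind our computations are known. They are the tangential projection (\cite{KP,HT}), the projections from a plane and from a quadric surface (\cite{PZ16,PZ17,HaT}), and the projection of an intersection of two quadrics from a line (\cite{PZ16}). Our task is to find, on every $V$, a center of projection for which the boundary divisor is degenerate enough, but not too degenerate. Special centers were used in a similar spirit for $\A^1$-cylinders in threefolds in \cite{KPZ14,Vi}.

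The results are stated in Section \ref{sec:main}, and Section \ref{sec:prel} collects the tools. The centers of projection in genus $7$ are constructed in Section \ref{sec:constr}. Section \ref{sec:proof} contains the proof of the main theorem. In Section \ref{sec:concl} we show that it is sharp, give examples of genus $6$, and list open questions.

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $V$ be a Mukai variety of dimension $n\ge4$ and genus $g\ge7$.
\begin{enumerate}
\item[a)] If $V$ is not a fourfold of genus $7$ containing a plane, then $V$ has a hyperplane section whose complement is a suspension. In particular, $V$ contains $(\A^1\setminus\{0\})\times\A^{n-1}$ as an open subset.
\item[b)] If $V$ is a fourfold of genus $7$ containing a plane, then $V$ contains an open subset $Z\times\A^3$, where $Z$ is the complement of at most two points in $\A^1$.
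\end{enumerate}
\end{theorem}

The following consequence contains \cite[Cor.\ 2.4]{PZ17} and \cite[Thm.\ 1.2]{HT}.

\begin{corollary}\label{cor:main}
Every Mukai variety $V$ of dimension $n\ge4$ and genus $g\ge7$ contains an $\A^{n-1}$-cylinder. The affine cone over $V$ carries an action of $\Ga^{n-1}$ which is free on a dense open subset.
\end{corollary}

\begin{proof}
The cylinder $U=Z\times\A^{n-1}$ of Theorem \ref{thm:main} is affine, so $U=\{f\neq0\}$ for a form $f$. Since $\Pic U=0$, the subset $\{f\ne0\}$ of the cone is $U\times(\A^1\setminus\{0\})$. The partial derivatives $\partial_i$ along $\A^{n-1}$ kill the unit $f$. For $N\gg0$ the commuting locally nilpotent derivations $f^N\partial_i$ are regular on the cone, and they generate the required action.
\end{proof}

For $n=4$ the corollary is optimal in two respects.

\begin{proposition}\label{prop:sharp}
No Mukai fourfold of genus $7$ contains $\A^4$. A very general Mukai fourfold of genus $6$ contains no $\A^1$-cylinder.
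\end{proposition}

The second assertion is a direct consequence of \cite{BMP} and \cite{CPPZ}; see Section \ref{sec:concl}.

\section{Preliminaries}\label{sec:prel}

\begin{sit}\label{sit:mukai}
By \cite{Mu89,BKM}, a Mukai variety $V$ of genus $7$, $8$, $9$, $10$ is a transversal linear section of a homogeneous variety $\Sigma$. This is, respectively, the spinor tenfold, $\Gr(2,6)$, the Lagrangian Grassmannian $\operatorname{LG}(3,6)$, and the adjoint fivefold of $\mathrm{G}_2$. We denote by $L$ the space of linear equations of $V$ in $\Sigma$. Transversality means that no hyperplane in $\PP(L)$ is tangent to $\Sigma$ at a point of $V$. The degree of any divisor on $V$ is divisible by $2g-2$. So for $n=4$ there is neither a $\PP^3$ nor a quadric threefold in $V$.
\end{sit}

\begin{sit}\label{sit:spinor}
We recall some facts on the spinor tenfold, see \cite{Mu95,Ku}. Let $E=\CC^5$ with basis $e_1,\dots,e_5$. We write $e_{ij}=e_i\wedge e_j$, etc., and identify $\Lambda^5E=\CC$ and $\Lambda^4E=E^*$. For $\xi\in E^*$ we let $\xi_i=\xi(e_i)$, and $\iota_\xi$ is the contraction with $\xi$. Set $\SSS=\CC\oplus\Lambda^2E\oplus E^*$. Then
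\[
\Sigma=\{(t,a,\xi)\mid t\xi=\tfrac12a\wedge a,\ \iota_\xi a=0\}\subset\PP(\SSS)
\]
has degree $12$ and index $8$, and it is homogeneous under $G=\operatorname{Spin}_{10}$. The action of $G$ includes the natural action of $\GL(E)$ and the exterior multiplications by $\exp(b)$, $b\in\Lambda^2E$. The latter are the translations of the cell $\Sigma\cap\{t\neq0\}\cong\Lambda^2E$.

The tangent space to $\Sigma$ at $P_0=(1,0,0)$ is $\PP(\CC\oplus\Lambda^2E)$. It meets $\Sigma$ along the cone over $\Gr(2,E)$. It follows that the planes in $\Sigma$ form one $G$-orbit, and that each of them lies in a unique $\PP^4\subset\Sigma$.

The dual variety $\Sigma^\vee\subset\PP(\SSS^*)$ is the spinor tenfold built from $E^*$. The hyperplane $h=\{t=0\}$ is tangent to $\Sigma$ along $\PP(E^*)=\PP^4$. The tangent space to $\Sigma^\vee$ at $h$ consists of the hyperplanes through this $\PP^4$.
\end{sit}

The next two lemmas produce cylinders.

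\begin{lemma}\label{lem:cramer}
Let $Y=\{(x,y)\in\A^n\times\A^m\mid M(x)y=b(x)\}$, where $M$ is a square polynomial matrix and $b$ is a polynomial vector. Suppose that $\det M=\varphi(u)$ for a variable $u$ on $\A^n$ and a polynomial $\varphi\neq0$. Then $Y$ contains the cylinder $\{\varphi\ne0\}\times\A^{n-1}$. If $\det M=u$, then $Y$ is a suspension.
\end{lemma}

\begin{proof}
The first assertion is Cramer's rule. Let $\det M=u$, and let $(u,x')$ be coordinates on $\A^n$. Since $d(\det M)$ vanishes nowhere, $M(0,x')$ has corank exactly $1$ for all $x'$. By the Quillen--Suslin theorem its kernel is spanned by the first column of a matrix in $\GL_m(\CC[x'])$. After the corresponding change of $y$ we have $M=N\cdot\operatorname{diag}(u,1,\dots,1)$ with $N$ invertible. The system becomes $uy_1=c_1$ and $y_j=c_j$ for $j>1$, where $c_j\in\CC[u,x']$. Write $c_1=p(x')+ur$ and put $v=y_1-r$.
\end{proof}

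\begin{lemma}\label{lem:quadrics}
Let $g_1,g_2$ be polynomials of degree $2$ on a vector space $B$, with quadratic parts $Q_1,Q_2$. Let $B_0\subset B$ be a $6$-dimensional subspace, and let $o\in B_0$. Suppose that
\begin{enumerate}
\item every nontrivial linear combination of $Q_1,Q_2$ has rank $\ge4$ on $B_0$;
\item $\partial_og_1$ is a nonzero constant, $\partial_og_2$ is nonconstant on $B_0$, and $Q_2(o)=0$.
\end{enumerate}
Then $Y=\{g_1=g_2=0\}$ is a suspension.
\end{lemma}

\begin{proof}
In suitable affine coordinates $(v,x_1,x_2,\dots)$ with $\partial_o=\partial_v$, and after scaling $g_1$, we have $g_1=v+q_1(x)$ and $g_2=vx_1+q_2(x)$. Thus $Y\cong\{x_1q_1=q_2\}$. On the hyperplane $B_0\cap\ker dx_1$, every member of the pencil $\langle Q_1,Q_2\rangle$ has rank $\ge2$ and has $o$ in its kernel. Hence it has rank $\ge2$ on $B_1=B_0\cap\ker dx_1\cap\ker dv\cong\CC^4$.

We claim that $Q_1$ and $Q_2$ meet transversally at some point of $\PP(B_1)$. A quadric of rank $\ge2$ in $\PP^3$ has rank $\le1$ on at most a one-parameter family of planes. So on a general plane all members of the pencil have rank $\ge2$. One of these conics is a pair of lines $s_1s_2=0$. Let $q$ be another one. If $q$ had no simple zero on these lines away from their common point, its restrictions to both lines would be squares. Then $q\equiv s^2\bmod s_1s_2$ for a linear form $s$, and the pencil would have a member of rank $\le1$. This proves the claim.

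Let $o'\in B_1$ represent such a point. Choose the coordinates $x$ so that $\partial_{o'}=\partial_y$ for one of them, $y$. Then $q_i=y\ell_i+r_i$, where $\ell_i$ and $r_i$ do not involve $y$, and the affine functions $x_1,\ell_1,\ell_2$ have independent linear parts. The equation of $Y$ reads $(x_1\ell_1-\ell_2)y=r_2-x_1r_1$. Since $x_1\ell_1-\ell_2$ is a variable, Lemma \ref{lem:cramer} applies.
\end{proof}

\section{Construction of special points and planes in genus $7$}\label{sec:constr}

In this section $V\subset\Sigma$ has genus $7$, and we use the notation of \ref{sit:spinor}. Let $T\subset\Lambda^2E$ be a subspace with basis $\tau_1,\dots,\tau_4$, and let $0\neq e\in E$. On the affine space $\{\xi\in E^*\mid\xi(e)=1\}\cong\A^4$ consider the polynomial
\[
\Delta_{T,e}(\xi)=e\wedge\iota_\xi\tau_1\wedge\dots\wedge\iota_\xi\tau_4 .
\]
We prove the following two propositions.

\begin{proposition}\label{prop:point}
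Suppose that $n\ge5$, or that $n=4$ and $V$ contains no plane. After moving $V$ by an element of $G$, we have $P_0\in V$, and the tangent space to $V$ at $P_0$ contains $\PP(\CC\oplus T)$, where $\dim T=4$ and $\Delta_{T,e}$ is a variable for some $e$.
\end{proposition}

\begin{proposition}\label{prop:plane}
Suppose that $n=4$ and $V$ contains a plane. After moving $V$ by an element of $G$, we have
\[
V\cap\{t\ne0\}\cong\{(z,v)\in\A^3\times\A^3\mid M(z)v=b(z)\},
\]
where $M$ is a $2\times3$ polynomial matrix, one of whose $2\times2$ minors is either a variable or equal to $z_1(z_1+c)$ with $c\in\CC$.
\end{proposition}

\begin{sit}
Let $F_k\subset\Lambda^2E$ be the span of the $e_{ij}$ with $i+j\le k$. Let $\Omega\subset\Gr(4,\Lambda^2E)$ be the Schubert variety of subspaces having a basis with $\tau_i\in F_{i+3}$. It contains
\[
T_0=\langle e_{13},\ e_{14}+e_{23},\ e_{15}+e_{24},\ e_{25}+e_{34}\rangle .
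\]
The space $\PP(T_0)$ meets $\Gr(2,E)$ in a single point. So $T_0$ corresponds to a point of a fourfold at which the five lines through the point coincide.
\end{sit}

\begin{lemma}\label{lem:exist}
\begin{enumerate}
\item Every $5$-dimensional subspace of $\Lambda^2E$ contains a $\GL(E)$-translate of some $T\in\Omega$.
\item Every $10$-dimensional subspace of $\SSS$ contains a $G$-translate of $\CC\oplus T$ for some $T\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complete families $\Omega$ and $\{\CC\oplus T\mid T\in\Omega\}$ are stable under Borel subgroups of $\GL(E)$ and of $G$, respectively. Hence both conditions on the subspace are closed. Consider the map $(\gamma,T,W)\mapsto\gamma W$, where $\gamma$ runs over the group, $T\in\Omega$, and $W$ is a subspace of the given dimension containing $T$, resp.\ $\CC\oplus T$. It suffices to find one point where its differential is onto.

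(i) Take the point $(1,T_0,W_0)$ with $W_0=T_0\oplus\CC e_{45}$. Moving $W$ alone gives all elements of $\Hom(W_0,\Lambda^2E/W_0)$ that vanish on $T_0$. So we need surjectivity onto $\Hom(T_0,\Lambda^2E/W_0)$. Let $\tau_1,\dots,\tau_4$ be the above basis of $T_0$. The quotient $\Lambda^2E/W_0$ has the basis
\begin{gather*}
f_3=e_{12},\quad f_5=e_{14}=-e_{23},\quad f_6=e_{15}=-e_{24},\\
f_7=e_{25}=-e_{34},\quad f_8=e_{35}.
\end{gather*}
Moving $T$ in $\Omega$ gives the elementary maps $\tau_i\mapsto f_k$ with $k\le i+3$. Ten elementary maps remain. The elements $e_i\mapsto e_j$, $i<j$, of $\mathfrak{gl}(E)$ act as follows:
\[
\begin{array}{c|cccc}
&\tau_1&\tau_2&\tau_3&\tau_4\\ \hline
e_1\mapsto e_2&-f_5&-f_6&f_7&0\\
e_2\mapsto e_3&0&0&-f_7&f_8\\
e_3\mapsto e_4&f_5&-f_6&0&0\\
e_4\mapsto e_5&0&f_6&f_7&f_8\\ \hline
e_1\mapsto e_3&0&-f_7&f_8&0\\
e_2\mapsto e_4&0&f_7&0&0\\
e_3\mapsto e_5&f_6&f_7&0&0\\ \hline
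e_1\mapsto e_4&f_7&0&0&0\\
e_2\mapsto e_5&0&-f_8&0&0\\ \hline
e_1\mapsto e_5&-f_8&0&0&0
\end{array}
\]
The four blocks involve the maps with $k-i=4,5,6,7$, and their determinants are $\pm5,\pm1,\pm1,\pm1$. This proves (i).

(ii) Define $\pi\colon\SSS\to\Lambda^2E/T_0$ by $\pi(t,a,\xi)=a+c(\xi)e_{45}$, where $c(\xi)$ is the coefficient of $e_{1235}$ in $\xi\in\Lambda^4E$. Take the point $(1,T_0,\ker\pi)$. As before, we need surjectivity onto $\Hom(\CC\oplus T_0,\Lambda^2E/T_0)$. An element $b\in\Lambda^2E\subset\operatorname{Lie}G$ gives the map
\[
1\mapsto b,\qquad\tau\mapsto c(b\wedge\tau)e_{45}.
\]
So the image of $1$ can be prescribed. Next, $c(\tau_i\wedge\tau_j)$ equals $\pm1$ if $i+j=5$ and $0$ otherwise. Hence the elements $b\in T_0$ give all of $\Hom(T_0,\CC e_{45})$. By the computation in (i), $\Omega$ and $\mathfrak{gl}(E)$ give the rest.
\end{proof}

\begin{lemma}\label{lem:variable}
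Let $T\in\Omega$. Suppose that $\PP(T)\cap\Gr(2,E)$ contains no line, and that $\tau\wedge T\ne0$ for all nonzero $\tau\in T$. Then $\Delta_{T,e}$ is a variable for some $e$.
\end{lemma}

\begin{proof}
Write, modulo $F_3,F_4,F_5,F_6$ respectively,
\begin{gather*}
\tau_1\equiv\alpha e_{13},\qquad\tau_2\equiv\beta e_{14}+\beta'e_{23},\\
\tau_3\equiv\gamma e_{15}+\gamma'e_{24},\qquad\tau_4\equiv\delta e_{25}+\delta'e_{34}.
\end{gather*}
We have $\beta\ne0$, since otherwise $\tau_1$ and $\tau_2$ span a line in $\Gr(2,E)$. Recall that $\iota_\xi e_{ij}=\xi_ie_j-\xi_je_i$. In the first two cases below we take $e=e_1$. Then $\xi_1=1$, and $\Delta_{T,e}$ is the determinant of the vectors $\iota_\xi\tau_i$ in the basis $e_2,\dots,e_5$ of $E/\CC e_1$.

\emph{Case $\alpha\gamma\delta\neq0$.} The coordinate $\xi_5$ occurs only in the term $-\delta\xi_5e_2$ of $\iota_\xi\tau_4$. The complementary minor is triangular with diagonal $\alpha,\beta,\gamma$. So $\Delta_{T,e}=\pm\alpha\beta\gamma\delta\,\xi_5+r(\xi_2,\xi_3,\xi_4)$ is a variable.

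\emph{Case $\alpha=0$, $\gamma\delta\ne0$.} We may take $\tau_1=e_{12}$, so that $\iota_\xi\tau_1\equiv e_2$. Since $\tau_1\wedge T\ne0$, we have $\delta'\neq0$. Modulo $e_1$ and $e_2$, the coordinate $\xi_4$ occurs only in the term $-\delta'\xi_4e_3$ of $\iota_\xi\tau_4$. So $\Delta_{T,e}=\pm\beta\gamma\delta'\xi_4+r(\xi_2,\xi_3)$ is a variable.

\emph{Case $\gamma\delta=0$.} Let $E_4=\langle e_1,\dots,e_4\rangle$ and $T'=T\cap\Lambda^2E_4$. Then $\dim T'\ge3$. As $\PP(T')\cap\Gr(2,E_4)$ contains no line, $\dim T'=3$ and the Pl\"ucker form is nondegenerate on $T'$. Furthermore,
\[
T=T'\oplus\CC(s+e\wedge e_5),\qquad s\in\Lambda^2E_4,\quad 0\ne e\in\langle e_1,e_2\rangle ,
\]
and we can take $e=e_1$ if $\gamma\ne0$. For a basis $\sigma_1,\sigma_2,\sigma_3$ of $T'$, define a quadratic form $q$ on $E_4^*$ by
\[
\iota_\xi\sigma_1\wedge\iota_\xi\sigma_2\wedge\iota_\xi\sigma_3=q(\xi)\,\iota_\xi e_{1234}.
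\]
Then $\Delta_{T,e}=q(\xi|_{E_4})$ up to a nonzero constant. By Witt's theorem, $T'$ is $\GL(E_4)$-equivalent to $\langle e_{13},e_{14}+e_{23},e_{24}\rangle$, for which $q=\pm(\xi_1\xi_4-\xi_2\xi_3)$. So the quadric $\{q=0\}$ is smooth.

This quadric contains a line lying in the plane $\{\xi(e)=0\}$. Indeed, if $\gamma\ne0$, take the line $\{\iota_\xi\tau_1=0\}$. If $\gamma=0$, then $T'=\langle\tau_1,\tau_2,\tau_3\rangle$, and we take the line $\{\xi_1=\xi_2=0\}$, on which $\iota_\xi T'\subset\langle e_1,e_2\rangle$. Thus the plane is tangent to the quadric, and $q=\eta_1\eta_2-\eta_3\eta_4$ in linear coordinates with $\eta_1=\xi(e)$. So $\Delta_{T,e}$ is a multiple of the variable $\eta_2-\eta_3\eta_4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:point}]
Let $n=4$. By Lemma \ref{lem:exist}(ii) we may assume that the linear span of $V$ contains $\PP(\CC\oplus T)$ with $T\in\Omega$. By transversality this $\PP^4$ is the tangent space to $V$ at $P_0$. A line in $\PP(T)\cap\Gr(2,E)$ would give a plane in $V$. Suppose that $\tau\wedge T=0$ with $0\neq\tau\in T$. The points $(1,s\tau,0)$, $s\in\CC$, lie on a line $l\subset V$. The tangent space to $\Sigma$ at such a point is spanned by the point and the vectors $(0,b,s\tau\wedge b)$, $b\in\Lambda^2E$. So it contains $\CC\oplus T$. Therefore the tangent bundles of $V$ and of $\PP^4$ coincide along $l$. This is absurd, since their degrees on $l$ are $2$ and $5$. Hence Lemma \ref{lem:variable} applies.

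Let $n\ge5$. Passing to a smooth linear section, we may assume that $n=5$. Move a general point of $V$ to $P_0$, and let $\PP(\CC\oplus W)$ be the tangent space there. All lines through a general point are free. So the scheme $\PP(W)\cap\Gr(2,E)$ of these lines is a smooth curve, and hence an elliptic quintic. By Lemma \ref{lem:exist}(i) we may assume that $W\supset T$ with $T\in\Omega$. The quintic contains no line. If $\tau\wedge T=0$ with $0\ne\tau\in T$, then $\tau$ is a point of the quintic at which the tangent space contains $\PP(T)=\PP^3$, which is impossible. Again Lemma \ref{lem:variable} applies.
\end{proof}

For the rest of this section $n=4$, so $\dim L=6$. We use the classical self-association of hyperplane sections of canonical curves (cf.\ \cite{EP}).

\begin{lemma}\label{lem:twelve}
The scheme $\Gamma=\PP(L)\cap\Sigma^\vee$ consists of $12$ reduced points. For suitable representatives $s_1,\dots,s_{12}\in L$, the space of relations
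\[
\mathcal R=\Big\{w\in\CC^{12}\ \Big|\ \sum w_js_j=0\Big\}
\]
is isotropic for the form $\sum w_jw'_j$.
\end{lemma}

\begin{proof}
A hyperplane $s\in\Gamma$ is tangent to $\Sigma$ along a $\PP^4$, which is disjoint from $V$. So $L\to H^0(\PP^4,\mathcal O(1))$ is onto, with kernel $\CC s$. By \ref{sit:spinor}, this means that $\PP(L)$ meets the tangent space to $\Sigma^\vee$ at $s$ only in $s$. The first assertion follows.

By Bertini's theorem, $\Gamma$ is a transversal hyperplane section of a smooth curve section $C$ of $\Sigma^\vee$, and $\omega_C=\mathcal O_C(1)$. Quadratic forms give sections of $\omega_C(\Gamma)$. So the residue theorem yields $\sum c_js_j\otimes s_j=0$ with all $c_j\neq0$. Rescale the $s_j$ to get $c_j=1$. Then the $6$-dimensional image of $L^*$ in $\CC^{12}$ is isotropic. Hence it equals its orthogonal complement, which is $\mathcal R$.
\end{proof}

\begin{construction}\label{con:plane}
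Let $\Pi\subset V$ be a plane. Let $L_\Pi\subset L$ consist of the forms vanishing on the $\PP^4\subset\Sigma$ through $\Pi$. Put $E_3=\langle e_3,e_4,e_5\rangle$, and identify $E_3^*=\{\xi_1=\xi_2=0\}\subset E^*$. We may assume that $\Pi=\PP(E_3^*)$. Since $V$ contains no $\PP^3$, we have $V\cap\PP(E^*)=\Pi$. So the equations of $V$ are
\begin{equation}\label{eq:plane}
c_it+\ell_i(a)=0\quad(1\le i\le4),\qquad\xi_1=m_1(t,a),\qquad\xi_2=m_2(t,a),
\end{equation}
and the first four span $L_\Pi$. The tangent space to $\Sigma$ at $\zeta\in\Pi$ is $\PP(\Lambda^2\ker\zeta\oplus E^*)$. By transversality,
\begin{equation}\label{eq:indep}
\ell_1,\dots,\ell_4\ \text{are independent on}\ \Lambda^2\ker\zeta\ \text{for all}\ \zeta\in\Pi .
\end{equation}

The reduced scheme $I(\Pi)=\Gamma\cap\PP(L_\Pi)$ is identified with $\PP\langle\ell_1,\dots,\ell_4\rangle\cap\Gr(2,E^*)$. So it is a transversal hyperplane section of an elliptic normal quintic. It consists of five points spanning $\PP(L_\Pi)$. By the residue theorem, the linear relation between them has no zero coefficient. Thus $I(\Pi)$ is the support of a vector of $\mathcal R$, and any four of its points span $\PP(L_\Pi)$. In particular, two distinct sets $I(\Pi)$ and $I(\Pi')$ share at most three points.

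Write
\[
a=a_0e_{12}+e_1\wedge x+e_2\wedge y+z,\qquad x,y\in E_3,\quad z\in\Lambda^2E_3=E_3^*.
\]
Then $\Lambda^2\ker\zeta$ is given by $\zeta(x)=\zeta(y)=0$ and $z\in\CC\zeta$. A linear form in $z$ alone vanishes on some $\Lambda^2\ker\zeta$. So by \eqref{eq:indep} the $\ell_i$ are independent on the $7$-dimensional space $\{z=0\}$. Let $K\cong\CC^3$ be their common kernel in this space. Their common kernel in $\Lambda^2E$ is $K\oplus\rho(E_3^*)$, where $\rho$ is a linear section of the projection $a\mapsto z$.

Consider the closed set
\[
D=\{((\lambda:\mu),\zeta)\in\PP^1\times\Pi\mid\zeta(\lambda x+\mu y)=0\ \text{on}\ K\}.
\]
By \eqref{eq:indep}, the forms $\zeta(x)$ and $\zeta(y)$ are independent on $K\oplus\CC\rho(\zeta)$. So the value of $\zeta(\lambda x+\mu y)$ at $\rho(\zeta)$ is a form of bidegree $(1,2)$ without zeros on $D$. Hence $D$ is finite. Therefore the maps $\lambda x+\mu y\colon K\to E_3$ have corank $\le1$, and a general one is invertible. Changing the basis of $\langle e_1,e_2\rangle$, we may assume that $x\colon K\to E_3$ is invertible. Then $y=Jx$ on $K$, where $J\in\operatorname{End}E_3$ has one-dimensional eigenspaces.

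In the cell $t=1$ we have $\xi_1=\pm z(y)$ and $\xi_2=\pm z(x)$. The solutions of the first four equations \eqref{eq:plane} are $a=v+\rho(z)+\mathrm{const}$, with $v\in K$. The last two equations take the form $M(z)v=b(z)$. After a translation in $z$, which is induced by $G$, we have
\begin{equation}\label{eq:M}
M(z)v=\big(z(x),\ z(Jx)+\varepsilon(x)\big),\qquad x=x(v),
\end{equation}
for some $\varepsilon\in E_3^*$. We fix such a presentation for each plane. We call $\Pi$ \emph{exceptional} if $J$ is diagonalizable and $\varepsilon=0$.
\end{construction}

\begin{lemma}\label{lem:neighbours}
If $\Pi$ is exceptional, then there are planes $\Pi_1,\Pi_2,\Pi_3\subset V$ such that the sets $I(\Pi_i)$ are distinct, and each of them is disjoint from $I(\Pi)$.
\end{lemma}

\begin{proof}
The constant term of $M(z)v$ has components $\pm m_j(0,v)$. Since it is zero, all equations \eqref{eq:plane} vanish on $K\subset\SSS$. Let $x_1,x_2,x_3$ be an eigenbasis of $J$. Let $v_i\in K$ satisfy $x(v_i)=x_i$, and put $W_i=\langle e_1,e_2,x_i\rangle$. Then $v_i\in\Lambda^2W_i$, and $\PP(\Lambda^2W_i\oplus W_i^\perp)$ is a $\PP^4$ in $\Sigma$. It contains the plane $\Pi_i=\PP(\CC v_i\oplus W_i^\perp)$, which lies in $V$.

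Suppose that $ct+\sigma(a)$ belongs to $I(\Pi)\cap I(\Pi_i)$. Then $\sigma\in\Lambda^2E^*$ is decomposable and vanishes on $\Lambda^2W_i$. So $\sigma=\zeta\wedge\sigma'$ with $0\ne\zeta\in W_i^\perp\subset E_3^*$. Thus $\sigma$ vanishes on $\Lambda^2\ker\zeta$, contrary to \eqref{eq:indep}.

Suppose that $I(\Pi_1)=I(\Pi_2)$, say. Then $L_{\Pi_1}=L_{\Pi_2}$, and this space meets $L_\Pi$ in dimension $\ge2$. The forms in the intersection vanish on $\Lambda^2W_1+\Lambda^2W_2+\CC v_3$, which is a hyperplane in $\{z=0\}$. This contradicts the independence of the $\ell_i$ on $\{z=0\}$.
\end{proof}

\begin{lemma}\label{lem:code}
Let $\mathcal R\subset\CC^{12}$ be an isotropic subspace. There is no nonempty family $\mathcal I$ of $5$-element subsets of $\{1,\dots,12\}$ such that
\begin{enumerate}
\item every member is the support of a vector of $\mathcal R$;
\item two distinct members share at most three elements;
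\item every member is disjoint from at least three members.
\end{enumerate}
\end{lemma}

\begin{proof}
By (i), no two members share exactly one element. Call two disjoint members \emph{neighbours}. Two neighbours leave out a pair of indices. By (ii), the pairs left out by a fixed member and its various neighbours are mutually disjoint.

Fix $I\in\mathcal I$, with neighbours $I_1,I_2,I_3$ and corresponding pairs $P_1,P_2,P_3$. Each $I_i$ has two neighbours other than $I$. Their pairs $A_i,B_i$ are disjoint subsets of $I$, and these neighbours are $P_i\cup(I\setminus A_i)$ and $P_i\cup(I\setminus B_i)$. Let $i\ne j$. Then each of $A_j,B_j$ meets each of $A_i,B_i$, since otherwise two members would share exactly one element. It follows that $I=\{o\}\cup Q$ with $|Q|=4$, and that $\{A_i,B_i\}$, $i=1,2,3$, are the three partitions of $Q$ into pairs.

Thus for every pair $B\subset Q$ there is $w^B\in\mathcal R$ with $w^B_o=1$ and with support $\{o\}\cup B\cup P_i$ for some $i$. Distinct overlapping pairs $B$ have different indices $i$. Fix $k\in Q$. By isotropy, the three numbers $w^B_k$ with $k\in B$ have pairwise products $-1$. So they have a common value $\theta_k$, and $\theta_k^2=-1$.

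Let $w\in\mathcal R$ have support $I$, with $w_o=1$. Its orthogonality to the $w^B$ gives $w_k\theta_k+w_l\theta_l=-1$ for all $k\ne l$ in $Q$. Hence $w_k\theta_k=-1/2$ and $w_k^2=-1/4$. So the ratio of the squares of any two nonzero coordinates of $w$ is $1$, $-4$ or $-1/4$. Since $I$ was arbitrary, the same holds for $w^B$. But $(w^B_k/w^B_o)^2=-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plane}]
If all planes in $V$ were exceptional, the sets $I(\Pi)$ would contradict Lemma \ref{lem:code}, in view of \ref{lem:twelve}--\ref{lem:neighbours}. So we can take a plane which is not exceptional. Consider the matrix \eqref{eq:M}. Subtracting a scalar from $J$ does not change its minors. For a basis $x_1,x_2,x_3$ of $E_3$ put $z_i=z(x_i)$ and $\varepsilon_i=\varepsilon(x_i)$.

Suppose that $\varepsilon_1\ne0$ for an eigenvector $x_1$. We may assume that $Jx_1=0$. Since the eigenspaces are one-dimensional, $J$ is not scalar on $E_3/\CC x_1$. So there is a basis $x_1,x_2,x_3$ with $x_3=Jx_2$. The minor of the first two columns is $z_1(z_3+\varepsilon_2)-\varepsilon_1z_2$, which is a variable.

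Otherwise $\varepsilon$ vanishes on all eigenvectors. As the plane is not exceptional, $J$ is not diagonalizable. We may then assume that $Jx_1=0$ and $Jx_2=x_1$. The minor of the first two columns is $z_1(z_1+\varepsilon_2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Genus $7$}
Assertion b) follows from Proposition \ref{prop:plane} and Lemma \ref{lem:cramer}. We apply the lemma to the square submatrix with the given minor, and move the remaining unknown to the right-hand side.

For a), take $T$ and $e$ as in Proposition \ref{prop:point}. The equations of $V$ have the form $\ell_i(a)+m_i(\xi)=0$, $1\le i\le10-n$, where the $\ell_i$ are independent and vanish on $T$. Complete them to a basis $\ell_1,\dots,\ell_6$ of $T^\perp$. For $j>10-n$ introduce new unknowns $w_j$ and new equations $\ell_j(a)=w_j$.

The cell $\Sigma\cap\{\xi(e)\neq0\}$ consists of the pairs $(\xi,a)$ with $\xi(e)=1$ and $a\in\Lambda^2\ker\xi$. Using $\ker\xi\cong E/\CC e$, we identify it with $\A^4\times\A^6$. Thus $V\cap\{\xi(e)\neq0\}$ is given by a square linear system for $a\in\A^6$ over the space $\A^n$ with coordinates $(\xi,w)$. Its determinant is that of $\Lambda^2\ker\xi\to\Lambda^2E/T$. Up to a unit, this is the determinant of $T\oplus\Lambda^2\ker\xi\to\Lambda^2E$, and hence of
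\[
T\longrightarrow\Lambda^2E/\Lambda^2\ker\xi\xrightarrow[\ \cong\ ]{\iota_\xi}\ker\xi\cong E/\CC e .
\]
The latter is the variable $\Delta_{T,e}$. By Lemma \ref{lem:cramer}, $V\cap\{\xi(e)\ne0\}$ is a suspension.

\subsection{Genus $8$}
Now let $E=\CC^6$. Choose a smooth fourfold linear section $V_0\subset V$, with space of equations $\widetilde L$. So $L\subset\widetilde L\subset\Lambda^2E^*$ and $\dim\widetilde L=4$. Transversality says that
\begin{equation}\label{eq:kernel}
\text{if }[U]\in V_0\text{ and }0\neq\eta\in\widetilde L,\text{ then }U\not\subset\ker\eta .
\end{equation}
In particular, every such $\eta$ has rank $\ge4$, since $\Gr(2,4)$ meets any three hyperplanes.

Given a decomposition $E=E_4\oplus\langle e,e'\rangle$, the subspaces $\langle e+x,e'+y\rangle$ with $(x,y)\in E_4^2$ form the complement of a hyperplane section in $\Gr(2,E)$. In this cell $V$ is defined by the polynomials
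\[
g_\eta=\eta(e+x,e'+y),\qquad\eta\in L.
\]
For $0\ne k\in E$, let $r(k)$ be the dimension of $\{\eta(\cdot,k)\mid\eta\in\widetilde L\}\subset E^*$. We have $r(k)\ge2$, because $V_0$ contains no $\PP^3$.

\emph{Case 1: $r(k)=2$ for some $k$.} Choose a basis $\eta_1,\dots,\eta_4$ of $\widetilde L$ such that $k\in\ker\eta_1\cap\ker\eta_2$. Let $E_4\ni k$ be the common kernel of $\eta_3(\cdot,k)$ and $\eta_4(\cdot,k)$. Two skew forms on $\CC^3$ have a common isotropic plane. So $E_4=\CC k\oplus\CC k'\oplus N$, where $N$ is isotropic for $\eta_1$ and $\eta_2$.

The polynomials $g_{\eta_1},g_{\eta_2}$ do not involve the $k$-components of $x,y$. They are affine in the $N$-components, with a $2\times4$ coefficient matrix depending on the $k'$-components $x',y'$. This matrix has rank $2$ everywhere. Otherwise, for some $0\ne\eta\in\langle\eta_1,\eta_2\rangle$, the plane $N$ is $\eta$-orthogonal to a hyperplane $N+\langle k,\,e+x'k',\,e'+y'k'\rangle$. Then $N$ contains a nonzero $k''\in\ker\eta$, and $U=\langle k,k''\rangle$ violates \eqref{eq:kernel}.

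By the Quillen--Suslin theorem, $g_{\eta_1}$ and $g_{\eta_2}$ are part of a coordinate system on $(E_4/\CC k)^2$. The polynomials $g_{\eta_3},g_{\eta_4}$ are affine in the $k$-components, with a constant invertible matrix. So all four polynomials are part of a coordinate system on $E_4^2$. Hence $V$ meets the cell in an affine space.

\emph{Case 2: $r(k)\ge3$ for all $k$.} The Pfaffian cubic in $\PP(\widetilde L)=\PP^3$ contains a line $\PP(L_0)$, where $L_0=\langle\eta_1,\eta_2\rangle$. The kernels of $\eta_1$ and $\eta_2$ are $2$-dimensional and meet trivially. The derivative of the Pfaffian at $\eta_1$ in the direction $\eta_2$ is zero. This means that $\ker\eta_1$ is isotropic for $\eta_2$, and similarly with the indices exchanged. So $E_4=\ker\eta_1\oplus\ker\eta_2$ is isotropic for $L_0$, and $g_\eta$ is affine for $\eta\in L_0$.

Let $B_0\subset E_4^2$ be the common kernel of the linear parts of these $g_\eta$. A form of rank $4$ has no isotropic hyperplane. So $\eta_1(e,\cdot)$ and $\eta_2(e,\cdot)$ are independent on $E_4$, for any choice of $e\notin E_4$. Hence $\dim B_0=6$, and the projection $(x,y)\mapsto x$ maps $B_0$ onto $E_4$.

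The restriction $\widetilde L/L_0\to\Lambda^2E_4^*$ is injective, because $V_0$ contains no quadric threefold. Let $\omega,\omega'$ be any basis of $\widetilde L$ modulo $L_0$ such that $\omega|_{E_4}$ is degenerate, and let $N\cong\CC^2$ be the kernel of $\omega|_{E_4}$. The space $N^2\cap B_0$ has dimension $\ge2$. For $o$ in this space, $c(o)=\partial_og_\omega$ is a constant, which depends linearly on $o$.

Call a nonzero $o=(o_1,o_2)\in N^2$ \emph{simple} if $o_1\wedge o_2=0$. Every $2$-dimensional subspace of $N^2$ contains a simple vector. Let $o\in N^2\cap B_0$ be simple. Changing the basis of $\langle e,e'\rangle$, we may assume that $o=(0,k)$. Then $\partial_og_\eta=\eta(e+x,k)$ for all $\eta$. For $\eta\in L_0$ the form $\eta(\cdot,k)$ vanishes on $E_4+\CC e$. If $c(o)=0$, the same is true for $\omega$, and so $r(k)\le2$. If $\partial_og_{\omega'}$ is constant on $B_0$, then all the forms $\eta(\cdot,k)$ vanish on $E_4$, and again $r(k)\le2$. Thus $g_\omega$, $g_{\omega'}$ and $o$ satisfy condition (ii) of Lemma \ref{lem:quadrics}.

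Since $\ker c$ contains no simple vector, $\dim(N^2\cap B_0)=2$. So $B_0$ maps onto $(E_4/N)^2$, and the quadratic part $\omega(x,y)$ of $g_\omega$ has rank $4$ on $B_0$. This applies to every $\omega\notin L_0$ which is degenerate on $E_4$. If $\eta|_{E_4}$ is nondegenerate, then $\eta(x,y)$ has rank $8$ on $E_4^2$, and hence rank $\ge4$ on $B_0$. So condition (i) holds as well.

The equations from $L\cap L_0$ cut out an affine subspace of the cell, whose direction contains $B_0$. In this subspace $V$ is given by $d=\dim L/(L\cap L_0)\le2$ further equations. If $d=2$, we choose $\omega,\omega'$ in $L$ and apply Lemma \ref{lem:quadrics}. If $d=1$, we get an affine quadric whose quadratic part has rank $\ge4$, and this is a suspension. If $d=0$, we get an affine space.

\subsection{Genus $9$}
A cell of $\Sigma=\operatorname{LG}(3,6)$ is the space of symmetric $3\times3$ matrices $B$, embedded by $(1,B,\adj B,\det B)$. Choose a smooth fourfold linear section $V_0\subset V$, defined by a pencil $\widetilde L\supset L$. The dual variety of $\Sigma$ is a quartic hypersurface (\cite{IR}). So the pencil contains a tangent hyperplane. Moving the point of tangency to $(0,0,0,1)$, we write its equation as
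\[
g_1=c+\tr(CB),\qquad C=C^{\mathsf T}.
\]
The singular locus of $\Sigma\cap\{g_1=0\}$ misses $V_0$, so it is finite. We claim that $\det C\ne0$. In the cell with coordinate $B'=B^{-1}$, the equation is $c\det B'+\tr(C\adj B')=0$. If $C=0$, its singular locus is infinite. If $C\ne0$, a translation of $B$ makes $c=0$, and we may take $C$ diagonal. If then $C_{11}=0$, say, we get a quadric cone whose equation does not involve $B'_{23}$, and the singular locus is again infinite. This proves the claim.

A second generator of $\widetilde L$ does not vanish at $(0,0,0,1)$. After a translation of $B$ it becomes
\[
g_2=\det B+\tr(C'B)+c'.
\]
The conics $C$ and $C'$ have a common point, so we may assume that $C_{11}=C'_{11}=0$. Since $\det C\ne0$, we may also assume that $(2C_{12},2C_{13})=(1,0)$. Write
\[
B=\begin{pmatrix}a&b^{\mathsf T}\\ b&D\end{pmatrix},\qquad R=\frac{D}{\det D},\qquad y=D^{-1}b,\qquad s=\frac{\det B}{\det D}.
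\]
Up to signs and order, the entries of $R$, $y$, $s$ are the standard coordinates on the cell of $\Sigma$ where the Pl\"ucker coordinate $\det D$ is nonzero. We have $1/\det D=\det R$ and $b/\det D=Ry$. Therefore
\[
\frac{g_1}{\det D}=R_{11}y_1+R_{12}y_2+p_1(R),\qquad\frac{g_2}{\det D}=s+p_2(R,y)
\]
for some polynomials $p_1,p_2$. If $n=4$, we eliminate $s$ and obtain a suspension with $u=R_{11}$ and $v=y_1$. If $n=5$, then $L$ is spanned by some $g_2+\lambda g_1$, and $V$ meets the cell in $\A^5$. If $n=6$, we take the cell itself.

\subsection{Genus $10$}
Every Mukai fourfold of genus $10$ has a hyperplane section with complement $\A^4$ (\cite{PZ18}). For $n=5$ we take the open Schubert cell. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Concluding remarks}\label{sec:concl}

\subsection{Compactifications of $\CC^4$}
We prove the first assertion of Proposition \ref{prop:sharp}. Let $\Sigma$ be the spinor tenfold, and let $\chi$ denote the topological Euler characteristic. We have $\chi(\Sigma)=16$. A singular hyperplane section is the complement of a cell, so it has $\chi=15$. A smooth one has no vanishing cohomology, since $\Sigma^\vee$ is not a hypersurface. By the Lefschetz theorem it has $\chi=2(1+1+1+2+2)=14$. For a subspace $L'\subset\SSS^*$, computing $\chi$ of the incidence variety in $\Sigma\times\PP(L')$ via its two projections gives
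\[
\chi\big(\Sigma\cap\PP(L'^\perp)\big)=16-2\dim L'+\chi\big(\Sigma^\vee\cap\PP(L')\big).
\]
In particular, $\chi(V)=16$ for a Mukai fourfold $V$ of genus $7$, by Lemma \ref{lem:twelve}.

Suppose that $V\setminus A\cong\A^4$. Then $A$ is a prime divisor generating $\Pic V$, that is, a hyperplane section, and $\chi(A)=15$. Let $L'\supset L$ be the $7$-dimensional space of equations of $A$, and let $C=\Sigma^\vee\cap\PP(L')$. Then $\chi(C)=13$. Since $\Gamma$ is a reduced hyperplane section of $C$, the latter is a connected reduced Gorenstein curve of degree $12$, with $\omega_C=\mathcal O_C(1)$. If it has $r$ components, then $\chi(C)=1-b_1(C)+r$. So $C$ consists of $12$ lines, and $b_1(C)=0$.

Hence some line $l\subset C$ meets the union $C'$ of the other lines at a single point $P$. By adjunction, the scheme $l\cap C'$ has length $3$. On the other hand, the lines of $C$ through $P$ form a finite linear section of $\Gr(2,5)$. So there are at most five of them. No three are coplanar, because $\Gr(2,5)$ is cut out by quadrics. Thus, near $P$, the curve $C'$ lies in a union of two hyperplanes not containing $l$. So $l\cap C'$ has length at most $2$, a contradiction. \qed

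\subsection{Rationality and lower genera}
A smooth Fano fourfold of Picard rank $1$ with an $\A^1$-cylinder is rational (\cite[\S1]{CPPZ}). A very general Mukai fourfold of genus $6$ is irrational (\cite[Thm.\ 4]{BMP}). This gives the second assertion of Proposition \ref{prop:sharp}. Some special fourfolds of genus $6$ do contain $\A^1$-cylinders (\cite{HHT}). One can say more.

\begin{proposition}
There exist Mukai fourfolds of genus $6$ which contain $(\A^1\setminus\{0\})\times\A^3$ as an open subset.
\end{proposition}

\begin{proof}
Let $p_{ij}$, $0\le i<j\le4$, be the Pl\"ucker coordinates on $\Gr(2,5)$. In the smooth fivefold $W=\Gr(2,5)\cap\{p_{14}=p_{23}\}$ consider
\[
V=\Big\{p_{24}p_{34}+\sum_{i=1}^4p_{0i}m_i=0\Big\},
\]
where the $m_i$ are general linear forms. By Bertini's theorem, $V$ is smooth away from the smooth quadric threefold $Q=W\cap\{p_{01}=\dots=p_{04}=0\}$. The divisor $V\cap Q$ on $Q$ is smooth away from the line $l$ supporting $Q\cap\{p_{24}=p_{34}=0\}$. Along $l$, the differential of the equation of $V$ is a general member of a space of sections generating the rank $2$ bundle $\mathcal N^\vee_{Q/W}(2)|_l$. So it has no zeros. Thus $V$ is a Mukai fourfold of genus $6$.

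The cell $p_{04}=1$ has coordinates $u_i=p_{0i}$ and $w_i=p_{i4}$, $1\le i\le3$, and there $p_{ij}=w_iu_j-w_ju_i$ for $1\le i<j\le3$. The equation of $W$ eliminates $w_1$. The equation of $V$ becomes $(w_2+\alpha(u))(w_3+\beta(u))=p(u)$, which defines a suspension.
\end{proof}

\subsection{Open questions}
We do not know whether the conclusion of Theorem \ref{thm:main} a) holds for all fourfolds of genus $7$ containing a plane. Our proof gives it when the minor in Proposition \ref{prop:plane} is a variable. Nor do we know whether every Mukai fourfold of genus $g\ge7$ is covered by its $\A^3$-cylinders.

\end{document}
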